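# High-Dimensional Geometric Streaming: The Cost of Deletions and of Ill-Conditioning

Claude

*Autonomous unpublished manuscript*

## Abstract

For insertion-only streams of well-conditioned points, $\ell_\infty$ subspace approximation, width, convex hulls and Löwner–John ellipsoids admit polynomial approximation factors in polynomial space. We show that allowing deletions destroys these guarantees, and that deterministic coreset algorithms also lose them on ill-conditioned inputs.

With deletions, every one-pass algorithm for rank-$k$ $\ell_\infty$ subspace approximation that uses polynomial space has approximation factor $2^{\Omega(k/\log k)}$. The same holds for the other three problems in $\mathbb R^{k+1}$. For $\ell_p$ subspace approximation of $n$ points, over a wide range of parameters, $k^\gamma$ bits force a factor of $n^{(1-o(1))/(2\gamma)-1/p}$. A linear sketch matches this for integer $\gamma$, up to a polynomial overhead in space. These lower bounds hold for arbitrary randomized algorithms on streams of length at most $n^2$.

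Without deletions, a deterministic strong coreset of $\mathrm{poly}(k,\log n)$ points has distortion $2^{\Omega(k/\log k)}$ if the condition number is unrestricted. We give nearly matching upper and lower bounds on the trade-off between coreset size, distortion and input precision.

## 1 Introduction

Many ways of summarizing a large point set ask how close it is to being low-dimensional. Given a set $A$ of $n$ points in $\mathbb R^d$ and a rank $k<d$, the *$\ell_p$ subspace approximation* problem asks for a $k$-dimensional subspace $V$ minimizing
$$\mathrm{cost}_p(V)=\Big(\sum_{a\in A}\mathrm{dist}(a,V)^p\Big)^{1/p}.$$
For $p=\infty$ the cost is the largest distance. If also $k=d-1$ and $A=-A$, the optimum is half the width of $A$.

For a long time, streaming algorithms for the width and its relatives used space exponential in the dimension. Woodruff and Yasuda [WY22] reduced the space to $\mathrm{poly}(d,\log n)$ by accepting distortion $O(\sqrt{d\log n})$. Esfandiari, Kacham, Mirrokni, Woodruff and Zhong [EKMWZ24] then replaced the dimension by the rank. Their deterministic algorithm keeps $O(k\log^2 n\kappa)$ points and preserves the $\ell_\infty$ cost of every $k$-dimensional subspace within a factor $O(\sqrt k\log n\kappa)$, where $\kappa$ is a condition number. Both papers show that a loss of about $\sqrt d$, respectively $\sqrt k$, is unavoidable.

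These algorithms rest on two assumptions: points are never deleted, and the condition number or the bit length of the input is bounded. In fixed dimension either assumption can be removed [Cha06, AN12, Cha16]. We ask whether this is possible in high dimension, even at the price of larger polynomials. Our main result is that deletions bring back the exponential dependence.

**Theorem 1.1 (Informal).** *In a stream with insertions and deletions, approximating rank-$k$ $\ell_\infty$ subspace approximation within a factor $\alpha\ge2$ requires $2^{\Omega(k/\log\alpha)}/O(\log^2\alpha)$ bits, already for $n\le 2^k$. In particular, a $\mathrm{poly}(k,\log n)$ factor requires $2^{\Omega(k/\log k)}$ bits, and polynomial space forces a factor of $2^{\Omega(k/\log k)}$.*

This holds both for finding a subspace and for estimating the optimal cost. It extends to the width, the outer radii, the convex hull and the Löwner–John ellipsoid.

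There is a simple way to handle deletions. The $2r$-th power of the $\ell_{2r}$ cost is a sum of polynomials in the points, so it can be sketched linearly. By Hölder's inequality, using $\ell_{2r}$ in place of $\ell_p$ loses a factor $n^{1/(2r)-1/p}$. Insertion-only algorithms avoid any such power of $n$. With deletions, we show that it is essentially optimal.

**Theorem 1.2 (Informal).** *Let $2<p\le\infty$ and $k\ge(\log n)^{\omega(1)}$, and allow deletions.*

1. *For every integer $1\le r\le p/2$, the factor $O(n^{1/(2r)-1/p})$ is achievable with $O(k)^r\,\mathrm{poly}(d,r,\log n)$ bits.*
2. *Every algorithm with $S=k^\gamma$ bits, where $k\le S\le n^{o(1)}$, has factor at least $n^{(1-o(1))/(2\gamma)-1/p}$.*

*Hence, for $p=\infty$ and $d^{\omega(1)}\le S\le n^{o(1)}$, the best factor achievable with $S$ bits is*
$$k^{(1/2\pm o(1))\log n/\log S}.$$

Even $n^{\Omega(1)}$ bits do not restore the insertion-only guarantee. For each fixed integer $L$, a factor $o((k/\log n)^{L/2})$ needs $\Omega(n^{1/L})$ bits. The case $L=1$ corresponds to the lower bounds of [WY22, EKMWZ24].

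We then return to insertion-only streams and to the strong coresets of [EKMWZ24]. Here an algorithm holds a bounded number of input points, and it may evict points that it selected earlier.

**Theorem 1.3 (Informal).** *Consider deterministic algorithms that hold $s$ input points, where the coordinates are $b$-bit integers and $b\ge\log d$. Fix an integer $L\ge2$.*

1. *Distortion $O(k^{L/2})$ is achievable with $s=O(k\,(k^2b)^{1/L})$.*
2. *If $s=o((b/\log k)^{1/(L-1)})$, the distortion is $\Omega((k/\log s)^{L/2})$.*

*If $s=\mathrm{poly}(k,\log n)$ and the condition number is unrestricted, the distortion is $2^{\Omega(k/\log k)}$.*

Both lower bounds make the known square-root loss multiply. Suppose a small summary cannot estimate $\max_a|\langle a,x\rangle|$ for a query $x$ that is revealed late. Take many independent instances, with queries $x_j$, and random vectors $u_j\in\{\pm1\}^m$. Map the $j$-th instance onto a line by $a\mapsto\langle a,x_j\rangle u_j$. The algorithm does not know the lengths of the resulting segments, and it cannot remember all their directions. Forgetting the directions costs a further factor of about $\sqrt m$.

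The obstacle is that this map reveals $\langle a,x_j\rangle$. We therefore use the map
$$a\mapsto \big(a,\ (Y+u_jx_j^\top)a\big),$$
where $Y$ is a matrix common to all instances that the final query cancels. The algorithm must not learn $Y$ too early. With deletions, we interleave many decoy constructions, each with its own $Y$, and delete all but one at the end. Without deletions, we reveal $Y$ one digit at a time. Each level adds only $m$ dimensions, so about $k/m$ levels fit.

### 1.1 Previous Work

**Insertion-only streams.** Agarwal and Sharathkumar [AS15] used nearly orthogonal vectors to rule out $o(d^{1/3})$ approximations of the width in polynomial space. Li, Wang and Woodruff [LWW21] used such vectors for $\ell_p$ subspace sketches, as do [WY22, EKMWZ24] for $p=\infty$. A single level of our construction is essentially this argument.

Makarychev, Manoj and Ovsiankin [MMO22, MMO24] maintain ellipsoidal approximations whose quality depends logarithmically on the aspect ratio, and prove lower bounds for monotone algorithms. A lower bound for coresets whose choices are irrevocable appears in [WY22]. Theorem 1.3 needs neither restriction.

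**Deletions.** Andoni and Nguyen [AN12] approximate the planar width by sketching high moments, and Chan [Cha16] extends this to $\varepsilon$-kernels in any fixed dimension. Our sketch follows their polynomial method. For $p\le2$, subspace approximation has small sketches [CW09, MRWZ20]. If single matrix *entries* can be updated, polynomial lower bounds for $p>2$ follow from [BJKS04] already in constant dimension. That argument does not apply when each update presents a whole point.

The closest lower bounds concern the diameter. Khanna, Padaki, Singal and Waingarten [KPSW25] showed that constant factors require polynomial space in general metrics. Padaki, Singal and Waingarten [PSW26] proved this in Euclidean space, and Giliberti and Hajiaghayi [GH26] extended it to streams of linear length. However, the Euclidean diameter has an $O(\sqrt{\log n})$ approximation in $\mathrm{poly}(d,\log n)$ space by random projection (see [Ind03, PSW26]). These results therefore leave $\mathrm{poly}(k,\log n)$ factors open. To our knowledge, no lower bound beyond about $\sqrt k$ was known for $k\ge\log n$.

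Our proof is a direct hybrid argument and does not use the reduction to linear sketches [LNW14]. Giliberti, Hajiaghayi and Monemizadeh [GHM26] use a hybrid argument over a tree of nearly orthogonal directions to find the optimal constant for insertion-only enclosing balls.

**Relevance to machine learning.** A deletion models the withdrawal of a training example. Our bounds limit every compact summary that must support withdrawals and then fit a subspace under an $\ell_p$ loss with $p>2$.

## 2 Preliminaries

We write $[N]=\{1,\dots,N\}$ and $\|\cdot\|$ for the Euclidean norm. Logarithms are base 2 unless written $\ln$. Input points lie in $\{-\Delta,\dots,\Delta\}^d$.

A *dynamic stream* is a sequence of updates, each inserting an absent point or deleting a present one. We let $A$ be the final set and $n$ an upper bound on its size. We also view $A$ as a matrix whose rows are the points. Let $\mathrm{OPT}_p$ be the minimum of $\mathrm{cost}_p(V)$ over $k$-dimensional $V$.

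An *$\alpha$-approximation* algorithm succeeds with probability at least $2/3$ at one of two tasks:

- finding $V$ with $\mathrm{cost}_p(V)\le\alpha\,\mathrm{OPT}_p$;
- finding a number in $[\mathrm{OPT}_p,\alpha\,\mathrm{OPT}_p]$.

Our algorithm does both, and our lower bounds hold for each.

An *$S$-bit algorithm* has at most $2^S$ memory states between updates. Its transitions and its output may depend arbitrarily on the position in the stream and on a free random string. We extend the transitions arbitrarily to illegal updates.

We use three standard facts.

- **Pinsker's inequality.** The total variation distance between the law of $(X,Y)$ and the product of its marginals is at most $\sqrt{I(X;Y)}$.
- **Khintchine's inequality.** For independent uniform $u,u'\in\{\pm1\}^m$ and real $t\ge2$, we have $\mathbb E|\langle u,u'\rangle|^t\le(tm)^{t/2}$.
- **Subspace embeddings** (see [CW09]). Fix a subspace of $\mathbb R^d$ of dimension at most $k+1$. For some $D=O(k+\log(1/\delta))$, a uniform $G\in\{\pm1\}^{D\times d}$ satisfies $\frac12\|y\|\le\|Gy\|/\sqrt D\le\frac32\|y\|$ on the whole subspace with probability at least $1-\delta$.

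## 3 $\ell_p$ Subspace Approximation with Deletions

We reduce the dimension, take a tensor power, and apply the sketch of Alon, Matias and Szegedy [AMS99]. At the end we search a finite family of subspaces, which takes exponential time. The following lemma is proved in Appendix A.

**Lemma 3.1.** *Let $\Gamma=n(d\Delta)^{k+3}$, and let $\mathcal V$ be the family of spans of $k$ vectors from $\{-\Gamma,\dots,\Gamma\}^d$. Some $V\in\mathcal V$ has $\mathrm{cost}_p(V)\le2\,\mathrm{OPT}_p$.*

**Theorem 3.2.** *Let $1\le r\le p/2$ be an integer. In dynamic streams there is a $12\,n^{1/(2r)-1/p}$-approximation algorithm using $D^r\,\mathrm{poly}(d,r,\log n\Delta)$ bits, where $D=O(k+\log n)$.*

*Proof.* Draw a uniform $G\in\{\pm1\}^{D\times d}$ and a four-wise independent sign function $\xi$ on the grid. Maintain the integer tensor
$$z=\sum_{a\in A}\xi(a)\,(Ga)^{\otimes r}.$$
Each update adds or subtracts one term.

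Fix $V\in\mathcal V$. Apply the subspace embedding bound to $\mathrm{span}(V,a)$ for every $a\in A$, with $\delta=1/(100n)$. With probability at least $0.99$, every $\mathrm{dist}(Ga,GV)/\sqrt D$ lies between $\frac12\mathrm{dist}(a,V)$ and $\frac32\mathrm{dist}(a,V)$.

Let $\Pi$ be the orthogonal projection onto $(GV)^\perp$, and put $w_a=(\Pi Ga)^{\otimes r}$. Over the choice of $\xi$, the quantity $\|\Pi^{\otimes r}z\|^2=\|\sum_a\xi(a)w_a\|^2$ has mean
$$\mu=\sum_a\mathrm{dist}(Ga,GV)^{2r}$$
and variance $2\sum_{a\ne a'}\langle w_a,w_{a'}\rangle^2\le2\mu^2$. Its average over 100 independent choices of $\xi$ lies in $[\mu/2,3\mu/2]$ with probability at least $0.92$. Take the $2r$-th root of this average and divide by $\sqrt D$. With probability at least $0.9$, the result satisfies
$$\tfrac13\mathrm{cost}_{2r}(V)\le\mathrm{est}(V)\le2\,\mathrm{cost}_{2r}(V).$$
The median of $O(\log|\mathcal V|)=O(dk^2\log nd\Delta)$ independent copies satisfies this for all $V\in\mathcal V$ at once, with probability at least $2/3$.

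Let $\hat V$ minimize $\mathrm{est}$. We have $\mathrm{cost}_p\le\mathrm{cost}_{2r}\le n^{1/(2r)-1/p}\mathrm{cost}_p$, so Lemma 3.1 gives
$$\mathrm{OPT}_p\le\mathrm{cost}_p(\hat V)\le3\,\mathrm{est}(\hat V)\le12\,n^{1/(2r)-1/p}\,\mathrm{OPT}_p .$$
Output $3\,\mathrm{est}(\hat V)$ and any $k$-dimensional subspace containing $\hat V$. Each tensor entry, each matrix $G$ and each function $\xi$ takes $\mathrm{poly}(d,r,\log n\Delta)$ bits. ∎

## 4 Lower Bounds

Fix the memory bound $S$. We first consider a query vector that is revealed after the stream. In Section 4.3 we encode the query by additional points.

### 4.1 Hidden Pairs

Until Section 4.3, the $i$-th insertion of a stream carries the *serial number* $i$, and a deletion names both the point and its serial number. Points with different serial numbers count as different. The points that are not deleted are the *survivors*.

**Definition 4.1.** A *pair* in dimension $d$ consists of two distributions $P^0,P^1$ on $(\sigma,x)$, where $\sigma$ is a dynamic stream in $\mathbb Z^d$ and $x\in\mathbb Z^d$. All streams in the two supports have the same number of insertions and the same number of deletions. The pair is *$\varepsilon$-hidden* if, for every deterministic $S$-bit algorithm, the laws of (state after $\sigma$, $x$) under $P^0$ and $P^1$ are within total variation distance $\varepsilon$.

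Given such a pair and positive integers $m,N,B$, we define a pair $Q^0,Q^1$ in dimension $d+m$. All random choices are independent.

> **Construction 1 (one level).**
>
> 1. Draw uniform $i^*,j^*\in[N]$ and uniform *masks* $Y_1,\dots,Y_N\in[B]^{m\times d}$.
> 2. For all $i,j\in[N]$, draw a uniform $u_{ij}\in\{\pm1\}^m$ and draw $(\sigma_{ij},x_{ij})$ from $P^0$. Under $Q^1$ only, draw $(\sigma_{i^*j^*},x_{i^*j^*})$ from $P^1$ instead.
> 3. Put $W_{ij}=Y_i+u_{ij}x_{ij}^\top$. *Block* $(i,j)$ is $\sigma_{ij}$ with every point $a$ replaced by $(a,W_{ij}a)$.
> 4. For $j=1,\dots,N$, present the blocks $(1,j),\dots,(N,j)$ in this order. Each block's serial numbers are shifted by the number of earlier insertions.
> 5. Delete the survivors of all blocks with $i\ne i^*$, in order of serial number.
> 6. The query is $x'=(-Y_{i^*}^\top u,\ u)$. Under $Q^0$, $u\in\{\pm1\}^m$ is a fresh uniform vector. Under $Q^1$, $u=u_{i^*j^*}$.

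The query cancels the mask. For a point of block $(i^*,j)$,
$$\big\langle(a,W_{i^*j}a),\,x'\big\rangle=u^\top(W_{i^*j}-Y_{i^*})a=\langle u_{i^*j},u\rangle\,\langle a,x_{i^*j}\rangle. \tag{1}$$
So inner products multiply from one level to the next. The next lemma shows that the distinguishing advantage grows only additively.

### 4.2 Amplifying the Gap

**Lemma 4.2.** *Suppose $P^0,P^1$ is $\varepsilon$-hidden and its queries satisfy $\|x\|_1\le X$. Then $Q^0,Q^1$ is $\varepsilon'$-hidden, where*
$$\varepsilon'=\varepsilon+3\sqrt{S/N}+2mX/B.$$

*Proof.* Fix a deterministic $S$-bit algorithm and let $F$ be its final state. It suffices to compare the laws of $(F,Y_{i^*},u)$. Let $H$ be the hybrid experiment in which all blocks come from $P^0$ but $u=u_{i^*j^*}$. Write $\omega_{ij}=(\sigma_{ij},x_{ij},u_{ij})$.

**Step 1: $Q^0$ is close to $H$.** In both experiments the stream has the same law and is independent of $j^*$. Put $C=(i^*,Y_{i^*})$. Given $C$, the vectors $u_{i^*1},\dots,u_{i^*N}$ are independent and uniform. Hence
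$$\sum_{j}I(F,C;u_{i^*j})=\sum_jI(F;u_{i^*j}\mid C)\le S .$$
By Pinsker's inequality, replacing $u_{i^*j}$ by a fresh vector changes the law of $(F,C,u_{i^*j})$ by at most $\sqrt{I(F,C;u_{i^*j})}$. Averaging over $j$, the distance between $Q^0$ and $H$ is at most $\sqrt{S/N}$.

**Step 2: on entering a block, the algorithm knows little about its mask.** Work in $H$, and let $E_{ij}$ be the state on entering block $(i,j)$. It does not depend on $(i^*,j^*)$. Let $\tau_{ij}$ be the distance between the law of $(E_{ij},Y_i)$ and the product of its marginals.

The state $E_{ij}$ is a function of $E_{1j}$, the masks $Y_{<i}$, and the triples $\omega_{i'j}$ with $i'<i$. These triples are independent of $(E_{1j},Y_1,\dots,Y_N)$. Therefore
$$I(E_{ij};Y_i)\le I(E_{1j},Y_{<i};Y_i)=I(E_{1j};Y_i\mid Y_{<i}).$$
By the chain rule, the right side sums over $i$ to at most $S$. Pinsker's inequality now gives, for every $j$,
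$$\frac1N\sum_i\tau_{ij}\le\sqrt{S/N}. \tag{2}$$

**Step 3: $H$ is close to $Q^1$.** Condition on $(i^*,j^*)=(i,j)$. Abbreviate $E=E_{ij}$, $Y=Y_i$, $W=W_{ij}$ and $\omega=\omega_{ij}=(\sigma,x,u)$. Let $E'$ be the state on leaving block $(i,j)$.

Let $R$ consist of all the masks and all the triples other than $\omega$. It is independent of $\omega$, has the same law in both experiments, and determines $(E,Y)$. It also determines every update after block $(i,j)$, because the final deletions do not touch that block. So $(F,Y,u)$ is the same function of $(R,E',u)$ in both experiments.

Since $E'$ is a function of $(E,Y,\omega)$, the conditional law of $R$ given $(E,Y,E',u)$ equals its conditional law given $(E,Y)$. The latter is the same in both experiments. It therefore suffices to compare the laws of $(E,Y,E',u)$. This tuple is a function of $(E,W,\omega)$, because $Y=W-ux^\top$.

In each experiment we make two changes to the law of $(E,W,\omega)$.

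- First make $E$ and $Y$ independent. This moves the law by at most $\tau_{ij}$.
- For each fixed $\omega$, the matrix $W$ is now uniform on a translate of $[B]^{m\times d}$ by $ux^\top$. The absolute values of the entries of $ux^\top$ sum to at most $mX$. So making $W$ uniform on $[B]^{m\times d}$ moves the law by at most $mX/B$.

After these changes, $(E,W,u)$ is independent of $(\sigma,x)$ and has the same law in both experiments. Fix its value. The map $\sigma\mapsto E'$ is then computed by a deterministic $S$-bit algorithm: start in state $E$, and apply $a\mapsto(a,Wa)$ and a fixed shift of serial numbers to each update. By hypothesis, the two laws of $(E',x)$ are within $\varepsilon$. Finally, $Y=W-ux^\top$ is now a function of $x$.

The conditional distance is thus at most $\varepsilon+2\tau_{ij}+2mX/B$. Average over $(i,j)$ using (2), and add the bound from Step 1. ∎

**Lemma 4.3.** *Let $L,m\ge1$ and $N\ge10^4L^2S$ be integers. There is a $\frac1{20}$-hidden pair in dimension $Lm+1$ with the following properties.*

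1. *Every stream has $N^{2L}$ insertions and $N^L$ survivors. All points and queries have $\ell_1$ norm at most $(2Lm)^{O(L^2)}$.*
2. *Under $P^1$, some survivor $a$ has $\langle a,x\rangle=m^L$.*
3. *Under $P^0$, the survivors satisfy $\mathbb E\sum_a|\langle a,x\rangle|^t\le\big(N(tm)^{t/2}\big)^L$ for every real $t\ge2$.*

*Proof.* Start in dimension 1 with $P^0=P^1$: the stream inserts the point $1$, and the query is $1$. This pair is $0$-hidden. Apply Construction 1 a total of $L$ times. Each time take $B=100LmX$, where $X$ is the current integer bound on $\|x\|_1$. By Lemma 4.2, each level adds at most $\frac3{100L}+\frac2{100L}$ to $\varepsilon$.

Each level multiplies the number of insertions by $N^2$ and the number of survivors by $N$. The new query satisfies $\|x'\|_1\le dmB+m$. Hence $X$ and $B$ stay below $(2Lm)^{O(L)}$. Each level multiplies the $\ell_1$ norm of a point by at most $1+m(B+X)$. This proves the first property.

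The second property follows by induction from (1) with $j=j^*$. For the third, the two factors on the right of (1) are independent under $Q^0$. By Khintchine's inequality, each level multiplies the expected sum by at most $N(tm)^{t/2}$. ∎

### 4.3 From Queries to Subspaces

**Theorem 4.4.** *Let $L,m\ge1$, $N\ge10^4L^2S$ and $d>k\ge2Lm+5$ be integers. Let $t$ be a real number with $2\le t\le p\le\infty$, and put*
$$g=\left(\frac{\sqrt{m/t}}{N^{1/t}}\right)^{L}.$$
*No randomized $S$-bit algorithm is an $\alpha$-approximation for rank-$k$ $\ell_p$ subspace approximation in dynamic streams with $\alpha<g/90$. This holds for $n=4N^L+2k+2$ and $\Delta=N^{2L}k^{O(L^2)}$, on streams with at most $n^2$ updates in which no point is inserted twice.*

*Proof.* We may assume $d=k+1$. For larger $d$, pad the points with zeros. Projecting a subspace onto the first $k+1$ coordinates then increases neither its dimension nor its cost. So a solution is a hyperplane with a unit normal $y$, and its cost is $\|Ay\|_p$.

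**Gadgets.** Take the pair from Lemma 4.3. Append the serial number to each point as a new coordinate, and append $0$ to the query. The inserted points are now distinct vectors in $\mathbb Z^{Lm+2}$, and inner products with $x$ are unchanged.

Fix an integer $T\le N^{2L}k^{O(L^2)}$ that exceeds $k$, $m^L$ and the $\ell_1$ norms of all possible points and queries. Put $\theta=m^L/T\le1$.

For $b\in\{0,1\}$, a *$b$-gadget* is the following stream in $\mathbb Z^{Lm+3}$. Draw $(\sigma,x)$ from $P^b$ and present $\sigma$ with each $a$ replaced by $(a,0)$. Then insert the *anchors* $(Te_i,-x_i)$ for $i\in[Lm+2]$.

In a 0-gadget, the unit vector proportional to $(x,T)$ is orthogonal to all anchors. By Markov's inequality and $\|\cdot\|_p\le\|\cdot\|_t$, with probability at least $0.99$ its cost on the gadget is at most
$$100^{1/t}N^{L/t}(tm)^{L/2}/T\le10\,\theta/g. \tag{3}$$

In a 1-gadget, let $(w,\eta)$ be any vector, with $\eta\in\mathbb R$. Let $c$ be its largest absolute inner product with a final point. The anchors give $\|Tw-\eta x\|_\infty\le c$. Using the survivor $a$ with $\langle a,x\rangle=m^L$, we get
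$$|\eta|\,\theta\le|\langle a,w\rangle|+\frac{|\langle a,Tw-\eta x\rangle|}{T}\le2c .$$
Also $\|w\|\le(|\eta|\,\|x\|+\|Tw-\eta x\|)/T\le|\eta|+c$. Thus $\|(w,\eta)\|\le2|\eta|+c\le5c/\theta$, that is,
$$c\ge\theta\,\|(w,\eta)\|/5. \tag{4}$$

**The instances.** Split the $k+1$ coordinates into two groups of size $Lm+3$ and a third, possibly empty, group. Write $y=(y^1,y^2,y^3)$ accordingly. The instance $\mathcal I(b_1,b_2)$ consists of a $b_1$-gadget on the first group, then an independent $b_2$-gadget on the second, and then the points $Te_i$ for $i$ in the third. It has at most $n/2$ final points and at most $n^2/2$ updates.

The anchors depend only on the query. Changing one bit $b_i$ therefore changes the law of the algorithm's output by at most $1/20$. To see this, fix the random string and the other gadget, and apply Definition 4.1.

The third group forces cost at least $T\|y^3\|_\infty\ge\theta\|y^3\|/5$. Together with (4), this shows that a unit vector of cost below $\theta/9$ has norm below $5/9$ on the third group and on every 1-gadget. Since $3(5/9)^2<1$, we conclude:

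- in $\mathcal I(1,1)$, no unit vector has cost below $\theta/9$;
- in $\mathcal I(0,1)$, every such vector has $\|y^1\|>\|y^2\|$;
- in $\mathcal I(1,0)$, every such vector has $\|y^1\|<\|y^2\|$.

Suppose $\alpha<g/90$. By (3), in $\mathcal I(0,1)$ and in $\mathcal I(1,0)$ we have $\alpha\,\mathrm{OPT}_p<\theta/9$ with probability at least $0.99$.

An algorithm that estimates the optimum thus reports a value below $\theta/9$ with probability at least $0.65$ on $\mathcal I(0,1)$, and at most $1/3$ on $\mathcal I(1,1)$. These probabilities differ by more than $1/20$, a contradiction.

An algorithm that finds a subspace returns $\|y^1\|>\|y^2\|$ with probability at least $0.65$ on $\mathcal I(0,1)$, and at most $0.35$ on $\mathcal I(1,0)$. These differ by more than $2/20$, again a contradiction. ∎

### 4.4 Choosing the Parameters

**Corollary 4.5.** *Consider an $S$-bit $\alpha$-approximation for rank-$k$ $\ell_p$ subspace approximation in dynamic streams, with $p>2$.*

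1. *If $p=\infty$ and $\alpha\ge2$, then $S\ge2^{\Omega(k/\log\alpha)}/O(\log^2\alpha)$. This holds for $n=2^k$ and $\log\Delta=O(k+\log^2\alpha\cdot\log k)$.*
2. *If $k\ge(\log n)^{\omega(1)}$ and $k\le S=k^\gamma\le n^{o(1)}$, then $\alpha\ge n^{(1-o(1))/(2\gamma)-1/p}$. This holds for $\log\Delta=O(\log^2n)$.*
3. *For every fixed integer $L\ge1$ there is $c_L>0$ such that, if $p=\infty$, $\log n\le k\le n/8$ and $S\le c_Ln^{1/L}$, then $\alpha=\Omega((k/\log n)^{L/2})$. This holds for $\Delta=\mathrm{poly}(n)$.*

*Proof.* In each case we apply Theorem 4.4 with $m=\lfloor(k-5)/(2L)\rfloor$.

1. Take $L=\lceil\log(91\alpha)\rceil$. If $m<60$ the claim is trivial. Otherwise take $t=m/30$ and $N=\lfloor e^t\rfloor$. Then $g\ge(\sqrt{30}/e)^L\ge2^L>90\alpha$, so $S>N/(10^4L^2)$. The bounds on $n$ and $\Delta$ follow from $N^L\le e^{k/60}$.

2. Take $N=\lceil10^4S\log^2n\rceil$, $L=\lfloor\log(n/8)/\log N\rfloor$ and $t=\min(p,\ln N)$. Then $L\le\log n$ and $L=(1-o(1))\log n/(\gamma\log k)$. Also $m/t=k^{1-o(1)}$ and $N^{1/t}\le eN^{1/p}$. Hence $g/90\ge k^{(1-o(1))L/2}\,n^{-1/p}$, as claimed.

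3. Take $N=\lfloor(n/8)^{1/L}\rfloor$ and $t=\ln N$. Then $g=(m/(e^2\ln N))^{L/2}$. ∎

Part 1, with $d=k+1$, proves Theorem 1.1. For $\alpha=\mathrm{poly}(k,\log n)$ the coordinates are bounded by $\mathrm{poly}(n)$, as assumed in the integer setting of [WY22, EKMWZ24]. For $\alpha=2^{ck/\log k}$ we have $d\log n\Delta=O(k^3)$, while the lower bound is $k^{\Omega(1/c)-2}$. For small $c$ this exceeds any given polynomial in $d\log n\Delta$.

Part 2 and Theorem 3.2 prove Theorem 1.2. For its last statement, note that when $S\ge d^{\omega(1)}$ the sketch fits in $S$ bits with $r=(1-o(1))\log S/\log k$.

The same choice of $r$ matches part 3. For $(\log n)^{\omega(1)}\le k<d\le n^{o(1)}$, the best factor achievable with $c_Ln^{1/L}$ bits is $k^{L/2\pm o(1)}$. For space bounds between consecutive values of $L$, our bounds can differ by a factor of about $\sqrt k$.

## 5 Strong Coresets and the Condition Number

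Streams in this section have no deletions. Following [EKMWZ24], a subset $C$ of the input $A$ is a *strong coreset with distortion $\alpha$* if every $k$-dimensional subspace $V$ satisfies
$$\max_{a\in A}\mathrm{dist}(a,V)\le\alpha\max_{a\in C}\mathrm{dist}(a,V).$$
An *$s$-point algorithm* holds at most $s$ input points after each step. It may drop a held point at any time, but it cannot take back a dropped point. Its output is the set held at the end. Points are identified by their arrival times. Our lower bound allows unlimited additional memory.

### 5.1 An Algorithm

We filter the stream by local search on a volume potential, in the spirit of [BMV23]. We then apply merge-and-reduce [BS80], which [CDW18] used to trade distortion for space $n^{\Omega(1)}$. The filter replaces $n$ by a quantity proportional to the bit length.

Let $\Phi_j(C)$ be the sum of the Gram determinants of all $j$-element subsets of $C$, and put $h=4(k+1)$. If $|C'|=h+1$ and $j\le k+1$, averaging over the removed point shows that
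$$\text{some $h$-element subset $C\subset C'$ has }\ \Phi_j(C)\ge\Big(1-\frac j{h+1}\Big)\Phi_j(C')\ge\frac34\Phi_j(C'). \tag{5}$$
The next lemma is proved in Appendix A.

**Lemma 5.1.** *Let $j=\min(\mathrm{rank}(C\cup\{a\}),k+1)$. If $\Phi_j(C\cup\{a\})\le2\Phi_j(C)$, then every $k$-dimensional $V$ satisfies $\mathrm{dist}(a,V)^2\le2\sum_{v\in C}\mathrm{dist}(v,V)^2$.*

**Theorem 5.2.** *For every integer $L\ge1$ there is a deterministic $s$-point algorithm with distortion $(8k+8)^{L/2}$ and $s=O\big(Lk\,(k^2\log 2d\Delta)^{1/L}\big)$.*

*Proof.* **Reducing a set.** Given a set $A'$ of more than $h$ points, put $j=\min(\mathrm{rank}\,A',k+1)$. Let $C$ be an $h$-element subset maximizing $\Phi_j$. Then $\Phi_j(C)>0$, and (5) gives $\Phi_j(C\cup\{a\})\le\frac43\Phi_j(C)$ for every $a\in A'\setminus C$. By Lemma 5.1, $C$ is a strong coreset of $A'$ with distortion $\sqrt{2h}$.

**The filter.** Maintain a set $C$ of at most $h$ points, initially empty. When $a$ arrives, define $j$ as in Lemma 5.1 and discard $a$ if the hypothesis of the lemma holds. Otherwise *pass* $a$ and add it to $C$. If $C$ now has $h+1$ points, shrink it using (5). Since $C$ contains only passed points, the passed points form a strong coreset of the input with distortion $\sqrt{2h}$.

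The number $j=\min(\mathrm{rank}\,C,k+1)$ never decreases. While it is constant, each passed point multiplies $\Phi_j(C)$ by at least $3/2$. This potential is a positive integer bounded by $2^h(d\Delta^2)^{k+1}$. Hence at most $P=O(k^2\log 2d\Delta)$ points are passed.

**The buffers.** Put $\beta=\lceil P^{1/L}\rceil\ge2$ and keep $L$ buffers. Passed points enter buffer 1. When a buffer $i<L$ reaches $\beta h$ points, reduce it to $h$ points and move these to buffer $i+1$. The last buffer receives at most $P/\beta^{L-1}\le\beta$ points, so the algorithm holds $O(L\beta h)$ points. The filter and each of the $L-1$ stages of reduction lose a factor $\sqrt{2h}$. ∎

### 5.2 A Nearly Matching Lower Bound

**Theorem 5.3.** *Let $L,m,s\ge1$ be integers with $Lm\le k+1$. Every deterministic $s$-point algorithm has distortion at least*
$$\left(\frac{m}{64\ln(s+1)}\right)^{L/2}$$
*on some stream of $(s+1)^L$ integer points in $\mathbb R^{k+1}$ with $\log\Delta\le(2s+5)^{L-1}\log(2k+2)$.*

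*Proof.* Put $N=s+1$ and $\rho=2\sqrt{(\ln N)/m}$, so that $\rho m\ge1$. We may assume $4\rho<1$. By Hoeffding's inequality and a union bound, there are $u_1,\dots,u_N\in\{\pm1\}^m$ with $|\langle u_i,u_j\rangle|\le\rho m$ for all $i\ne j$.

For each $\ell\le L$ we construct an adversary and numbers $\Delta_\ell$ and $\theta_\ell\ge(4\rho)^{-\ell}$ that do not depend on the algorithm. Against any deterministic $s$-point algorithm, the adversary presents $N^\ell$ points of $\mathbb Z^{\ell m}$ and then names $x\in\mathbb Z^{\ell m}$ such that:

- all entries of the points and of $x$ are at most $\Delta_\ell$ in absolute value;
- some presented point has $\langle a,x\rangle\ge\theta_\ell$;
- every held point has $|\langle a,x\rangle|\le(4\rho)^\ell\theta_\ell$.

For $\ell=1$, present $u_1,\dots,u_N$ and let $x$ be one that is not held. Take $\Delta_1=1$ and $\theta_1=m$.

For the step from $\ell$ to $\ell+1$, put $K=(2(k+1)\Delta_\ell)^2$ and $Z_1=0\in\mathbb Z^{m\times\ell m}$. Play $N$ rounds. In round $j$, run the level-$\ell$ adversary, presenting each of its points $a$ as
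$$\varphi_j(a)=(K^ja,\ Z_ja).$$
Restricted to the points of this round, the algorithm is a deterministic $s$-point algorithm. So the round ends with a vector $x_j$ as above. Set $Z_{j+1}=K(Z_j-u_jx_j^\top)$.

Since $N>s$, after the last round there is a round $j^*$ from which no point is held. Put $u=u_{j^*}$ and $x'=(-Z_{N+1}^\top u,\ K^{N+1}u)$. The recursion gives
$$K^{-j}Z_j-K^{-N-1}Z_{N+1}=\sum_{i=j}^NK^{-i}u_ix_i^\top .$$
Consequently,
$$K^{-N-1}\langle\varphi_j(a),x'\rangle=\langle u,u_j\rangle\langle a,x_j\rangle+\sum_{i>j}K^{j-i}\langle u,u_i\rangle\langle a,x_i\rangle .$$
The last sum has absolute value at most $2(k+1)^2\Delta_\ell^2/K=1/2$.

Set $\theta_{\ell+1}=K^{N+1}m\theta_\ell/2$. Then $\theta_{\ell+1}\ge(4\rho)^{-\ell-1}$ because $\rho m\ge1$. Some point of round $j^*$ has inner product at least $K^{N+1}(m\theta_\ell-\frac12)\ge\theta_{\ell+1}$ with $x'$.

A point held at the end comes from a round $j\ne j^*$, and it was held when that round ended. Its inner product with $x'$ therefore has absolute value at most
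$$K^{N+1}\Big(\rho m(4\rho)^\ell\theta_\ell+\tfrac12\Big)\le2K^{N+1}\rho m(4\rho)^\ell\theta_\ell=(4\rho)^{\ell+1}\theta_{\ell+1}.$$

The entries of each $Z_j$ are at most $2K^N\Delta_\ell$ in absolute value, so we can take $\Delta_{\ell+1}=K^{N+1}$. Thus $\log(2(k+1)\Delta_\ell)$ grows by a factor of at most $2N+3=2s+5$ per level. This completes the induction.

Finally, pad the level-$L$ instance with zeros to dimension $k+1$ and take $V=x^\perp$. Distances to $V$ are proportional to $|\langle a,x\rangle|$, so the distortion is at least $(4\rho)^{-L}$. ∎

Theorem 5.2, and Theorem 5.3 with $m=\lfloor(k+1)/L\rfloor$, give the two numbered parts of Theorem 1.3. For its last statement, take $m=\lceil256\ln(s+1)\rceil$ and $L=\lfloor(k+1)/m\rfloor$. The distortion is then at least $2^L$ on a stream of at most $2^k$ points.

For integer inputs, the condition number of [EKMWZ24] is at most $(nd\Delta)^{k+1}$. The case $L=2$ therefore shows that distortion $o(k/\log s)$ requires $s=\Omega(\log\kappa/(k\log k))$, even when eviction is allowed.

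**Remark 5.4 (randomized algorithms).** A weaker but still superpolynomial bound holds for randomized $s$-point algorithms. At level $\ell$, use $N_\ell=(2Ls)^{2^{L-\ell}}$ in place of $N$ and choose $j^*$ uniformly. The stream then does not depend on the algorithm.

Level $\ell$ is played $\prod_{i>\ell}N_i=N_\ell/(2Ls)$ times. Each time, a point of round $j^*$ is held with probability at most $s/N_\ell$. So with probability at least $1/2$ this never happens, and the proof above applies with $\rho=2\sqrt{(\ln N_1)/m}$. For $s=\mathrm{poly}(k)$, $L=\lfloor\frac12\log k\rfloor$ and $m=\lfloor k/L\rfloor$, the distortion is $k^{\Omega(\log k)}$ and $n\le2^k$.

## 6 Applications to Other Geometric Streaming Problems

All statements in this section concern dynamic streams.

**Width and outer radii.** Accompany each update of $a$ in Theorem 4.4 by the same update of $-a$. The points remain distinct, since serial numbers are positive and smaller than $T$. The bounds on $n$ and on the stream length still hold. For a symmetric set, translating a flat to the origin does not increase its largest distance to the set. So the outer $(d-k)$-radius equals $\mathrm{OPT}_\infty$, and for $d=k+1$ the width equals $2\,\mathrm{OPT}_\infty$. All our lower bounds for $p=\infty$ apply to both quantities. In particular, approximating the width within a factor $\mathrm{poly}(d,\log n)$ takes $2^{\Omega(d/\log d)}$ bits.

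**Convex hulls and Löwner–John ellipsoids.** Let $K$ be the convex hull of the symmetric instance. Any convex set $E$ with $K\subseteq E\subseteq\alpha K$ determines the width within a factor $\alpha$. Polynomial space therefore forces $\alpha=2^{\Omega(d/\log d)}$, whether $E$ is a polytope, an ellipsoid or any other body. By John's theorem, the same bound holds for approximating the Löwner–John ellipsoid itself. Without deletions, $\alpha=O(\sqrt{d\log n})$ is achievable for polynomially bounded coordinates [WY22].

**Subspace sketches.** Here the algorithm must estimate $\|Ax\|_p$ for one query $x$ given after the stream. In this case the exponents of space and distortion match with no polynomial overhead. Fix an integer $1\le r<p/2$, and let $d^{\omega(1)}\le n\le\exp(d^{o(1)})$ and $\log\Delta=\Theta(\log^2n)$. The best distortion achievable with $d^{r+o(1)}$ bits is
$$n^{1/(2r)-1/p\pm o(1)}.$$
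For the upper bound, keep 100 independent copies of $z=\sum_a\xi(a)a^{\otimes r}$ and average $\langle z,x^{\otimes r}\rangle^2$, as in Theorem 3.2. For the lower bound, use Lemma 4.3 with serial numbers as an extra coordinate. It gives $\|Ax\|_p\ge m^L$ under $P^1$, and $\|Ax\|_p\le10m^L/g$ with probability at least $0.99$ under $P^0$. Now choose the parameters as in part 2 of Corollary 4.5.

**Regression.** Take a single gadget and treat its last coordinate as the response. This amounts to minimizing the cost over vectors $(w,1)$. In a 1-gadget the minimum is at least $\theta/2$, by the inequality $|\eta|\theta\le2c$. In a 0-gadget, $w=x/T$ has cost at most $10\theta/g$ with probability at least $0.99$. Hence Corollary 4.5 also holds for estimating the optimal cost of $\ell_p$ regression with $k$ variables, under insertions and deletions of rows.

## A Omitted Proofs from Sections 3 and 5

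### A.1 Proof of Lemma 3.1

If $A$ has rank at most $k$, its span belongs to $\mathcal V$ and has cost 0.

Otherwise, $k+1$ independent points of $A$ form an integer matrix $B$ with $\det(BB^\top)\ge1$ and operator norm at most $d\Delta$. Its smallest singular value is therefore at least $(d\Delta)^{-k}$. By the Eckart–Young theorem,
$$\mathrm{OPT}_p\ge\mathrm{OPT}_\infty\ge(d\Delta)^{-k}/\sqrt{k+1}\ge(d\Delta)^{-k-1}.$$

Let the columns of $U$ be an orthonormal basis of an optimal subspace $V^*$. Round the entries to the nearest multiples of $1/\Gamma$ to obtain $\tilde U$. Its column span $V$ belongs to $\mathcal V$. For every $a\in A$,
$$\mathrm{dist}(a,V)\le\|a-\tilde UU^\top a\|\le\mathrm{dist}(a,V^*)+d^2\Delta/\Gamma .$$
Hence $\mathrm{cost}_p(V)\le\mathrm{OPT}_p+nd^2\Delta/\Gamma\le2\,\mathrm{OPT}_p$. ∎

### A.2 Proof of Lemma 5.1

Let $M=\sum_{v\in C}vv^\top$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_d$, and put $\tau=\sum_{i>k}\lambda_i$. By Cauchy–Binet, $\Phi_j(C)$ is the elementary symmetric polynomial $e_j(\lambda)$. The choice of $j$ makes $\Phi_j(C\cup\{a\})$ positive, so $\Phi_j(C)$ is positive too. We claim that every unit vector $x$ satisfies
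$$\langle a,x\rangle^2\le x^\top Mx+\tau. \tag{6}$$

Suppose first that $j\le k$. Then $C$ and $C\cup\{a\}$ both have rank $j$. On their common span, the matrix determinant lemma gives $\Phi_j(C\cup\{a\})=(1+a^\top M^+a)\Phi_j(C)$. So $a^\top M^+a\le1$, and (6) follows from Cauchy–Schwarz.

Now suppose that $j=k+1$, so that $\tau>0$. Work in an eigenbasis of $M$, and let $\lambda_{-i}$ be $\lambda$ without its $i$-th entry. Summing the principal minors of $M+aa^\top$ of order $k+1$ gives
$$\Phi_{k+1}(C\cup\{a\})=e_{k+1}(\lambda)+\sum_ia_i^2\,e_k(\lambda_{-i}).$$
Every set of $k+1$ indices contains one larger than $k$. Hence $e_{k+1}(\lambda_{-i})\le\tau\,e_k(\lambda_{-i})$, as in [DRVW06], and so
$$e_{k+1}(\lambda)=\lambda_ie_k(\lambda_{-i})+e_{k+1}(\lambda_{-i})\le(\lambda_i+\tau)\,e_k(\lambda_{-i}).$$
The hypothesis now implies $\sum_ia_i^2/(\lambda_i+\tau)\le1$. Again (6) follows from Cauchy–Schwarz.

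We finish as in the ridge leverage score argument of [EKMWZ24]. If $a\in V$ there is nothing to prove. Otherwise let $x$ be the unit vector along the component of $a$ orthogonal to $V$. Then $\langle a,x\rangle=\mathrm{dist}(a,V)$. Both terms on the right of (6) are at most $\sum_{v\in C}\mathrm{dist}(v,V)^2$: the first because $x\perp V$, and the second by the Eckart–Young theorem. ∎
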